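\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
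\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title[Algebraic periods of the \'{A}lvarez class]{Algebraic periods of the \'{A}lvarez class of arbitrary Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Riemannian foliation of a closed manifold fails to be minimizable if and only if some period of its \'{A}lvarez class is the logarithm of an algebraic number other than $1$. Nothing is assumed about the fundamental group, the codimension or the structural Lie algebra. If the structural Lie algebra is unimodular, then all periods are logarithms of algebraic numbers. Both results follow from an arithmetic restriction on the holonomy groups of Lie foliations, which holds for every Lie group and is uniform over all Lie foliations of a given manifold.
\end{abstract}

\keywords{Riemannian foliation, Lie foliation, Taut foliations, \'{A}lvarez class}

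\maketitle

\section{Introduction}

A foliation is called minimizable when its leaves are minimal submanifolds for some Riemannian metric. For a Riemannian foliation $\F$ of a closed manifold $M$ this is a cohomological property, by the work of Ghys \cite{Ghys}, Masa \cite{Masa} and \'{A}lvarez L\'{o}pez \cite{AL1}. It is equivalent to the vanishing of the \'{A}lvarez class $\xi(\F)\in H^{1}(M;\R)$, whose periods are the logarithms of the determinants of the holonomy of Molino's commuting sheaf \cite{AL2}. In Carri\`{e}re's example \cite{Carriere} the basic period is the logarithm of an eigenvalue of an integer matrix, and one would like to know whether the failure of minimizability always has such an arithmetic origin. Nozawa proved that $\xi(\F)=0$ if $\F$ is developable and $\pi_{1}M$ has polynomial growth \cite{N3}. He also proved that all periods are logarithms of algebraic numbers if the structural Lie algebra is nilpotent \cite{N1}, and of algebraic integers if the holonomy group of a leaf closure in the frame bundle is polycyclic \cite{N2}. In general this is false: by a construction of Meigniez \cite{Meigniez}, every real number is a period of some \'{A}lvarez class. In this article we show that an algebraic period is nevertheless always present.

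Manifolds are connected and foliations are smooth. Our main result is the following.

\begin{Theorem}\label{Thm:Alvarez}
Let $\F$ be a Riemannian foliation of a closed manifold $M$.
\begin{enumerate}
\item $(M,\F)$ is not minimizable if and only if there is a loop $\gamma$ in $M$ such that $\exp\int_{\gamma}\xi(\F)$ is an algebraic number different from $1$.
\item If the structural Lie algebra of $\F$ is unimodular, then $\exp\int_{\gamma}\xi(\F)$ is algebraic for every loop $\gamma$.
\end{enumerate}
\end{Theorem}

\noindent Unimodularity cannot be omitted in (2); see Section \ref{Ex:Meigniez}. With the Hermite--Lindemann theorem and the continuity of the \'{A}lvarez class \cite{N4}, we obtain

\begin{Corollary}\label{Cor:Rational}
A Riemannian foliation of a closed manifold whose \'{A}lvarez class is rational is minimizable. The \'{A}lvarez class is constant in every connected smooth family of Riemannian foliations with unimodular structural Lie algebras.
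\end{Corollary}

Theorem \ref{Thm:Alvarez} is deduced from a result on Lie foliations. Let $G$ be a simply connected Lie group with Lie algebra $\fg$. A Maurer--Cartan form is a $\fg$-valued $1$-form $\theta$ with $d\theta+\frac12[\theta,\theta]=0$. If $\theta$ is surjective at every point of $M$, its kernel is a $G$-Lie foliation, with a holonomy homomorphism $\hol\colon\pi_{1}M\to G$. Haefliger \cite{Haefliger} asked which subgroups of $G$ occur as $\hol(\pi_{1}M)$ with $M$ closed, and settled the nilpotent case; see also Ghys's Appendix E in \cite{Molino}. Meigniez \cite{Meigniez} gave a sufficient condition for solvable $G$. Arithmetic restrictions were found under hypotheses on the leaves, by Zimmer \cite{Zimmer} for locally symmetric leaves of higher rank and by Gallego and Revent\'{o}s \cite{GR} for flows of codimension $3$. The next theorem has no hypothesis on $G$ or on the leaves. Recall that $G/[G,G]$ is a vector space.

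\begin{Theorem}\label{Thm:Lie}
For every closed manifold $M$ there are a finite subset $\Sigma$ of $\pi_{1}M$ and a finite set $\Lambda$ of algebraic numbers with the following property. For every $G$ and every $G$-Lie foliation of $M$, there are $\gamma_{1},\ldots,\gamma_{r}\in\Sigma$ such that the elements $\hol(\gamma_{i})$ project to a basis of $G/[G,G]$ and
\[
\det\big(\Ad\hol(\gamma_{i})|_{\mathfrak{i}}\big)\in\Lambda
\]
for every $i$ and every ideal $\mathfrak{i}$ of $\fg$.
\end{Theorem}

The uniformity in this statement gives a gap around the zero class.

\begin{Corollary}\label{Cor:Gap}
The non-zero \'{A}lvarez classes of Lie foliations with dense leaves on a closed manifold $M$ lie in finitely many affine hyperplanes of $H^{1}(M;\R)$, none of which contains $0$.
\end{Corollary}

Theorem \ref{Thm:Lie} also restricts the Lie algebras which appear in Molino's theory.

\begin{Corollary}\label{Cor:Algebra}
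Let $\fg$ be the Lie algebra of a Lie foliation, or the structural Lie algebra of a Riemannian foliation, of a closed manifold. Then $\fg/[\fg,\fg]$ has a basis $x_{1},\ldots,x_{r}$ such that $\exp\tr(\ad x_{i}|_{\mathfrak{i}})$ is algebraic for every $i$ and every ideal $\mathfrak{i}$ of $\fg$.
\end{Corollary}

\noindent Section \ref{Ex:Algebras} gives Lie algebras excluded by this condition although their solvable quotients are abelian. Our results concern determinants. We do not prove that individual eigenvalues are algebraic, or that the determinants are algebraic integers.

We outline the proof. If Theorem \ref{Thm:Lie} failed, a quotient of the holonomy homomorphism could be deformed so that the variations of its determinants span the class of a closed $1$-form without zeros. We show that non-zero cohomology survives when the coefficients are tensored with suitable symmetric powers coming from the deformed representations (Section \ref{Sec:Powers}). After many repetitions we reach coefficients whose cohomology is killed by a flow, which is a contradiction (Section \ref{Sec:Rigidity}). The main difficulty is the Levi factor of $G$. Its holonomy is deformed too, and in a finite-dimensional tensor product this causes errors as large as the effect to be detected. We therefore take as coefficients holomorphic functions on balls in flag manifolds. This allows us to treat one weight at a time and to cancel the errors.

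Several tools are adapted from elsewhere. Section \ref{Sec:Finite} follows the compactness argument of Cartan and Serre \cite{CS}, with transfer operators on holomorphic functions as in Ruelle \cite{Ruelle}. The coefficients are analytic versions of dual Verma modules. The contraction in Section \ref{Sec:Powers} is a form of Witten's deformation \cite{Witten}. In Section \ref{Sec:Proofs} we use the Ehresmann--Thurston deformation of developing maps, and a residue argument familiar from Ax \cite{Ax}.

\section{Finiteness of cohomology with holomorphic coefficients}\label{Sec:Finite}

Let $M$ be a closed Riemannian manifold. A \emph{system} on $M$ is a triple $\sigma=(B,E,A)$ of the following kind. $B$ is a finite product of open unit balls of Hermitian spaces, possibly a point, and $E$ is a finite-dimensional Hermitian space. $A$ is a finite sum
\[
A=\sum_{b}\alpha^{b}\otimes(w_{b}+a_{b}),
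\]
where $\alpha^{b}$ is a complex $1$-form on $M$, $w_{b}$ is a holomorphic polynomial vector field on $B$, and $a_{b}$ is a holomorphic polynomial on $B$ with values in $\operatorname{End}E$. Let $\Omega(\sigma)$ be the space of $E$-valued forms $c(x,y)$ on $M$ which are smooth in $(x,y)\in M\times B$ and holomorphic in $y$. We require that $D=d+A\wedge$ satisfy $D^{2}=0$, and denote its total cohomology by $H(\sigma)$. We put $\|c\|=\sup_{M\times B}|c|$, which may be infinite. The tensor product of two systems is $(B\times B',E\otimes E',A+A')$.

For a real vector field $X$ on $M$ write $A(X)=w_{X}+a_{X}$. We call $X$ \emph{inward} for $\sigma$ if
\[
\operatorname{Re}\langle w_{X}(x,y)_{i},y_{i}\rangle<0\quad\text{whenever }(x,y)\in M\times\overline{B}\text{ and }|y_{i}|=1,
\]
where $i$ indexes the balls. This is an open condition. It holds for a tensor product if it holds for each factor.

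If $X$ is inward, the flow $(x,y)\mapsto(\phi_{s}(x),y_{s})$ of $X+w_{X}$ maps $M\times\overline{B}$ into $M\times B$ for $s>0$. The operator $D\iota_{X}+\iota_{X}D=\mathcal{L}_{X}+w_{X}+a_{X}$ then generates the \emph{transport} $T_{s}$, $s\geq0$, given by
\begin{equation}\label{Eq:Transport}
(T_{s}c)(x,y)=g_{s}\cdot(d\phi_{s})_{x}^{*}\,c(\phi_{s}(x),y_{s}),\qquad \dot g_{s}=g_{s}\,a_{X}(\phi_{s}(x),y_{s}),\quad g_{0}=1.
\end{equation}
It commutes with $D$, and
\begin{equation}\label{Eq:Homotopy}
T_{s}-1=DK_{s}+K_{s}D,\qquad K_{s}=\int_{0}^{s}\iota_{X}T_{s'}\,ds'.
\end{equation}

A family of systems is \emph{holomorphic} if the forms $\alpha^{b}$ depend holomorphically on the parameter and the other data are fixed. A family of forms or of systems with real parameters is \emph{analytic} if it is locally the restriction of a holomorphic family.

\begin{Lemma}\label{Lem:Projector}
Suppose that $\sigma$ has an inward vector field. Then there is a projector $P$ of $\Omega(\sigma)$ onto a finite-dimensional space of bounded forms such that $PD=DP$, the complex $\ker P$ is acyclic, and $\|Pc\|\leq C\|c\|$ for some constant $C$. In a holomorphic family, $P$ can locally be chosen to depend holomorphically on the parameter.
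\end{Lemma}

\begin{proof}
By compactness there are domains $B'\Subset B\Subset B''$ such that the time one map of the flow is defined on $M\times\overline{B''}$ and sends it into $M\times B'$. So $T_{1}c$ extends holomorphically to $B''$ and depends only on the restriction of $c$ to $B'$.

Hodge theory gives an operator $Q$ of order $-1$ on scalar forms with $dQ+Qd=1-\Pi$, where $\Pi$ is the harmonic projection. Let these operators act for each fixed $y$, and put
\[
R=(1-DQ-QD)T_{1}=(\Pi-AQ-QA)T_{1}.
\]
This is a chain map homotopic to the identity. The operator $Q$ maps $C^{0}$ to the H\"{o}lder space $C^{1/2}$, and $C^{k+1/2}$ to $C^{k+3/2}$. By the Cauchy estimates, $R$ improves regularity in $x$ in the same way, uniformly for $y$ in a neighborhood of $\overline{B}$.

Let $\mathcal{B}$ be the Banach space of bounded continuous forms which are holomorphic in $y$. It follows that $R$ is compact on $\mathcal{B}$ and maps $\Omega(\sigma)$ into $\mathcal{B}$. It also follows that if $\lambda\neq0$, $c\in\mathcal{B}$ and $(\lambda-R)c$ is smooth, then $c$ is smooth. Thus, for $\lambda\neq0$ outside the spectrum of $R|_{\mathcal{B}}$, the chain map $\lambda-R$ is invertible on $\Omega(\sigma)$, with inverse
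\[
\lambda^{-1}+\lambda^{-1}(\lambda-R|_{\mathcal{B}})^{-1}R.
\]
By the same estimates this inverse is holomorphic in $\lambda$ for the $C^{\infty}$ topology.

Let $P$ be the Riesz projector of $R$ for a small circle around $1$ which avoids the spectrum. It commutes with $D$, has finite rank and is bounded on $\mathcal{B}$. On $\ker P$ the map $1-R$ is both invertible and null-homotopic, so $\ker P$ is acyclic. In a holomorphic family we keep $X$ and the circle fixed. Then $R$, and hence $P$, is holomorphic in the parameter.
\end{proof}

\begin{Lemma}\label{Lem:Consequences}
Consider systems which have an inward vector field.
\begin{enumerate}
\item Every class in $H(\sigma)$ has a bounded representative. A cocycle is exact if it is annihilated by all linear forms $\ell$ on $\Omega(\sigma)$ which vanish on coboundaries and satisfy a bound $|\ell(c)|\leq C\|c\|$.
\item If the transport of an inward field satisfies $\|T_{s}\|\to0$ as $s\to\infty$, then $H(\sigma)=0$.
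\item In a holomorphic or analytic family with connected parameter space, the set where $H(\sigma)\neq0$ is closed, and it is either the whole space or nowhere dense.
\end{enumerate}
\end{Lemma}

\begin{proof}
The projector $P$ induces the identity on cohomology. This gives (1), using linear forms which factor through $P$. For (2), a bounded cocycle $c$ is cohomologous to $PT_{s}c$, which tends to $0$ in a finite-dimensional complex. For (3), the cohomology is locally that of a finite-dimensional complex whose differential is analytic in the parameter.
\end{proof}

\section{Nonvanishing of cohomology twisted by symmetric powers}\label{Sec:Powers}

Let $\fh$ be a real Lie algebra, and let $n\in\fh$ be such that $\ad n$ is diagonalizable over $\R$. Write $\fh=\fh_{-}\oplus\fh_{0}\oplus\fh_{+}$ according to the sign of the eigenvalues, and put $\fq=\fh_{0}\oplus\fh_{-}$. Give $\fh_{+}\otimes\C$ a Hermitian product for which $\ad n$ is self-adjoint. Let $B$ be its unit ball, or the product of the unit balls of the summands in an orthogonal $\ad n$-invariant decomposition.

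For a complex $\fq$-module $W$, the Lie algebra $\fh$ acts on holomorphic maps $f\colon B\to W$ by
\begin{equation}\label{Eq:Induced}
(h\cdot f)(y)=(w_{h}f)(y)+(e^{-\ad y}h)_{\fq}\cdot f(y).
\end{equation}
This is the infinitesimal left action on sections of the homogeneous bundle with fiber $W$ over the local complex homogeneous space of the pair $(\fh,\fq)$, written in the chart $y\mapsto\exp y$. The vector field $w_{h}$ is polynomial. For $h\in\fh_{0}$ we have $w_{h}(y)=-[h,y]$ and $(e^{-\ad y}h)_{\fq}=h$.

Let $\theta$ be an $\fh$-valued Maurer--Cartan form on $M$. If $W$ is finite-dimensional, composing $\theta$ with \eqref{Eq:Induced} gives a system, which we denote by $I(W)$. Every vector field $X$ with $\theta(X)=n$ is inward for $I(W)$. For any system $\sigma$, the functor $W\mapsto\Omega(\sigma\otimes I(W))$ is exact.

Now assume that $\fh_{0}=\fc\ltimes U$, where $n\in\fc$ and $U\neq0$ is abelian. Assume that $U$ has a Euclidean product for which every $h\in\fc$ acts as a real scalar $\varepsilon(h)$ plus a skew-symmetric map, and that $\varepsilon\neq0$. Note that $\varepsilon(n)=0$. For $k\geq0$ let $S^{k}$ be the $\fc$-module of complex homogeneous polynomials of degree $k$ on $U^{*}$, and let $S^{-k}$ be its dual. We regard $\fc$-modules and $\fh_{0}$-modules as $\fq$-modules through the projections.

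\begin{Proposition}\label{Prop:Powers}
Let $h\mapsto X(h)$ be a linear map from $\fh$ to the vector fields on $M$ such that $\theta(X(h))=h$. Let $\sigma$ be a system for which $X(n)$ is inward. If $H(\sigma\otimes I(\C))\neq0$, then $H(\sigma\otimes I(S^{k}))\neq0$ for some integer $k\neq0$.
\end{Proposition}

\begin{proof}
Assume that
\begin{equation}\label{Eq:Assumption}
H(\sigma\otimes I(S^{k}))=0\quad\text{for all }k\neq0.
\end{equation}
Put $\beta=\varepsilon((e^{-\ad y}\theta)_{\fc})$. This is a $1$-form on $M$ which depends polynomially on $y$. Twisting a $\fq$-module by the character $z\varepsilon$ replaces $D$ by $D+z\beta\wedge$. In particular $\beta\wedge$ anticommutes with $D$. Let $J_{l}=\C[z]/(z^{l})$, with $\fc$ acting by $z\varepsilon$. In Steps 1 and 2 we fix $l$ and write $\Omega[W]=\Omega(\sigma\otimes I(W\otimes J_{l}))$.

\smallskip
\noindent\emph{Step 1: a contraction with polynomial bounds.}
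Let $\mathcal{E}$ be the space of smooth complex functions of $u\in U^{*}\setminus\{0\}$. It is an $\fh_{0}$-module: $v\in U$ multiplies by $\langle u,v\rangle$, and $h\in\fc$ acts by $f\mapsto\frac{d}{ds}\big|_{s=0}f(u\circ e^{s\ad h})$. The complex $\Omega[\mathcal{E}]$ is defined as before and consists of forms which also depend smoothly on $u$. Let $\|c\|_{r}$ be the supremum of $|c|$ over the region $r\leq|u|\leq2r$.

We claim that there are constants $C$ and $p$ such that, for all small $r>0$ and all $s\geq0$, there are operators $\Psi$ and $K$ on $\Omega[\mathcal{E}]$ with
\begin{equation}\label{Eq:Contraction}
\Psi-1=DK+KD,\qquad\|\Psi c\|_{r}\leq Cr^{-p}e^{-s}\|c\|_{r},\qquad\|Kc\|_{r}\leq Cr^{-p}\|c\|_{r}.
\end{equation}

For $h$ near $n$, the field $X(h)$ is inward for $\sigma\otimes I(\C)$. Choose $Z\in\fc$ with $\varepsilon(Z)=1$ and a small $\delta>0$, and put $X_{\pm}=X(n\pm\delta Z)$. The transports $T^{\pm}_{s}$ are defined on $\Omega[\mathcal{E}]$ as in \eqref{Eq:Transport}. The flow now also moves $u$, and multiplies $|u|$ by $e^{\pm\delta s}$. Hence
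\[
\|T_{s}^{\pm}c\|_{r}\leq e^{C_{0}s}\|c\|_{e^{\pm\delta s}r},
\]
with $C_{0}$ independent of $r$.

Let $v(u)\in U$ be the unit vector with $\langle u,v(u)\rangle=|u|$. Let $\iota$ be the contraction with $X_{u}=X(n-\delta v(u))$, an inward field depending on $u$. The operator $D\iota+\iota D$ is the sum of $\mathcal{L}_{X_{u}}+A(X_{u})$ and a term of order zero, which comes from the derivatives of $X_{u}$ in $u$ along the action of $\fc$. This term is bounded independently of $u$, because $v(u)$ is homogeneous of degree $0$. The element $n-\delta v(u)$ acts in the $\mathcal{E}$-variable by the scalar $-\delta|u|$. So $D\iota+\iota D$ generates a transport $T_{s}$ which does not move $u$, satisfies \eqref{Eq:Homotopy}, and obeys
\[
\|T_{s}c\|_{r}\leq e^{(C_{1}-\delta r)s}\|c\|_{r}.
\]

Fix $r_{0}$ with $\delta r_{0}\geq C_{1}+1$. For $r<r_{0}$ define $\tau$ by $e^{\delta\tau}r=r_{0}$, and put
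\[
\Psi=T^{+}_{\tau}T_{s}T^{-}_{\tau},\qquad
K=\int_{0}^{\tau}T^{+}_{s'}(\iota_{X_{+}}+\iota_{X_{-}})T^{-}_{s'}\,ds'+T^{+}_{\tau}\Big(\int_{0}^{s}\iota T_{s'}\,ds'\Big)T^{-}_{\tau}.
\]
The first term of $K$ is a homotopy from $1$ to $T^{+}_{\tau}T^{-}_{\tau}$, and the second is a homotopy from $T^{+}_{\tau}T^{-}_{\tau}$ to $\Psi$. In each product the two changes of $|u|$ cancel, and the middle transport is used only on $r_{0}\leq|u|\leq2r_{0}$. This proves \eqref{Eq:Contraction} with $p=2C_{0}/\delta$.

\smallskip
\noindent\emph{Step 2: multiplication by $\beta$ is zero on the cohomology of $\Omega[\C]$.}
Fix an integer $N>p$. Let $\mathcal{P}$ be the quotient of the module of polynomials on $U^{*}$ by the terms of degree at least $N$. We identify it with the space of polynomials of degree less than $N$. Let $\mathcal{P}'$ be the dual vector space, on which $\fc$ acts contragrediently and $v\in U$ acts by the transpose of its action on $\mathcal{P}$, without change of sign. This is also an $\fh_{0}$-module. Evaluation at $0$ spans a trivial submodule $\C\subset\mathcal{P}'$. The kernel of $\mathcal{P}\to\C$ and the cokernel of $\C\to\mathcal{P}'$ are filtered by modules $S^{k}$ with $k\neq0$, and this remains true after tensoring with $J_{l}$. By \eqref{Eq:Assumption}, both maps
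\[
\Omega[\mathcal{P}]\longrightarrow\Omega[\C]\longrightarrow\Omega[\mathcal{P}']
\]
induce isomorphisms on cohomology.

A given class of $\Omega[\C]$ is therefore represented by the constant term $a_{0}$ of a bounded cocycle $a\in\Omega[\mathcal{P}]$. Regard $a$ as an element of $\Omega[\mathcal{E}]$. There $Da$ is obtained by multiplying the part of $a$ of degree $N-1$ by $\langle u,(e^{-\ad y}\theta)_{U}\rangle$. Hence
\begin{equation}\label{Eq:Approx}
\|a\|_{r}=O(1),\qquad\|Da\|_{r}=O(r^{N})\qquad(r\to0).
\end{equation}
Let $\ell$ be a bounded linear form on $\Omega[\mathcal{P}']$ which vanishes on coboundaries. By Lemma \ref{Lem:Consequences}(1), it suffices to show that $\ell(\beta\wedge a_{0})=0$.

The measure $d\nu=|u|^{-\dim U}du$ is invariant under $\fc$. For $f\in\mathcal{E}$ with compact support, define $m(f)\in\mathcal{P}'$ by $m(f)(g)=\int fg\,d\nu$. The map $m$ commutes with $\fc$. For $v\in U$, the difference $m(v\cdot f)-v\cdot m(f)$ involves only the moments of $f$ of degree $N$. Consequently, if $c\in\Omega[\mathcal{E}]$ is supported in $r\leq|u|\leq2r$, then
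\begin{equation}\label{Eq:Defect}
\|m(Dc)-Dm(c)\|\leq Cr^{N}\|c\|_{r}.
\end{equation}

Choose a smooth function $\varphi$ supported in $(1,2)$ with $\int\varphi(|u|)\,d\nu=1$. Put $\varphi_{r}=\varphi(|u|/r)$ and
\[
\Phi_{r}(c)=\ell\big(m(\varphi_{r}\beta\wedge c)\big).
\]
An element $h\in\fc$ acts on radial functions as $\varepsilon(h)$ times the Euler field. So $[D,\varphi_{r}]$ is a function times $\beta\wedge$, and $\varphi_{r}\beta\wedge$ anticommutes with $D$. With \eqref{Eq:Defect}, we get for small $r$
\[
|\Phi_{r}(c)|\leq C\|c\|_{r},\qquad|\Phi_{r}(Dc)|\leq Cr^{N}\|c\|_{r}.
\]
Apply $\Phi_{r}$ to $a=\Psi a-DKa-KDa$ and let $s\to\infty$. By \eqref{Eq:Contraction} and \eqref{Eq:Approx}, $\Phi_{r}(a)=O(r^{N-p})$. On the other hand, the moments of $\varphi_{r}$ of positive degree tend to $0$ with $r$, so $\Phi_{r}(a)\to\ell(\beta\wedge a_{0})$. Thus $\ell(\beta\wedge a_{0})=0$.

\smallskip
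\noindent\emph{Step 3: conclusion.}
Consider $D_{z}=D+z\beta\wedge$ on $\Omega(\sigma\otimes I(\C))$, and write $H_{l}=H(\sigma\otimes I(J_{l}))$. We show by induction on $l$ that $H_{l+1}\to H_{l}$ is onto. By the induction hypothesis and the long exact sequence, $z^{l-1}\colon H_{1}\to H_{l}$ is injective; for $l=1$ this is trivial. A class of $H_{l}$ is represented by a polynomial $a(z)$ of degree less than $l$ with $D_{z}a(z)=z^{l}b$, where $b$ is a cocycle independent of $z$. Differentiating in $z$ gives
\[
\beta\wedge a(z)+D_{z}a'(z)=l\,z^{l-1}b.
\]
By Step 2, $z^{l-1}[b]=0$ in $H_{l}$. So $b$ is exact, and the class lifts to $H_{l+1}$.

Hence every cocycle of $D$ extends, for every $l$, to a solution of $D_{z}a(z)\equiv0$ modulo $z^{l}$. Applying the holomorphic projectors of Lemma \ref{Lem:Projector}, we see that the same holds in the finite-dimensional complexes which compute the cohomology of $D_{z}$. By the Smith normal form, their differentials have constant rank near $z=0$. So $D_{z}$ has non-zero cohomology for small $z$, and then for all $z\in\C$ by Lemma \ref{Lem:Consequences}(3). But for real $z$ the transport of $X_{+}$ for $D_{z}$ has norm at most $e^{(C_{0}+\delta z)s}$. For $z<-C_{0}/\delta$ this contradicts Lemma \ref{Lem:Consequences}(2).
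\end{proof}

\section{Rigidity of determinants under deformation of Maurer--Cartan forms}\label{Sec:Rigidity}

Let $\fs$ be a real semisimple Lie algebra, possibly zero. For $j=1,\ldots,q$, let $V_{j}$ be a simple $\fs$-module over a field $\K_{j}\in\{\R,\C\}$. Put $V=\bigoplus_{j}V_{j}$ and
\[
\hat\fg=(\fs\oplus\K_{1}\oplus\cdots\oplus\K_{q})\ltimes V,
\]
where $\K_{j}$ acts by scalars on $V_{j}$ and by zero on the other summands. Let $\tau_{j}\colon\hat\fg\to\R$ be the real trace of the action on $V_{j}$. Let $\fz$ be an abelian Lie algebra with real linear maps $\fz\to\K_{j}$ whose real parts are non-zero. These define a Lie algebra $\fg=(\fs\oplus\fz)\ltimes V$ and a homomorphism $\fg\to\hat\fg$.

\begin{Proposition}\label{Prop:Rigidity}
Let $\theta$ be a $\fg$-valued Maurer--Cartan form on a closed manifold $M$ which is surjective at every point. Let $\theta_{t}$ be an analytic family of $\hat\fg$-valued Maurer--Cartan forms, parametrized by a ball $\Delta$ around $0$, such that $\theta_{0}$ is the image of $\theta$. Let $\eta\colon\fg\to\R$ be a non-zero homomorphism. Then the class of $\eta\circ\theta$ in $H^{1}(M;\R)$ is not a linear combination of the classes of the forms $\tau_{j}\circ(\theta_{t}-\theta_{0})$.
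\end{Proposition}

We begin with two reductions. By analyticity, shrinking $\Delta$ does not change the span of these classes. We may also assume that each map $\fz\to\K_{j}$ is onto. Indeed, let $\mathbb{T}$ be the product of the unit circles of those $\K_{j}$ which equal $\C$. Replace $M$ by $M\times\mathbb{T}$, add the Lie algebra of $\mathbb{T}$ to $\fz$, and extend $\eta$ by zero. Replace $\theta$ by $\Ad(\zeta^{-1})\theta+\zeta^{-1}d\zeta$, where $\zeta\in\mathbb{T}$, and do the same for $\theta_{t}$. The forms $\eta\circ\theta$ and $\tau_{j}\circ\theta_{t}$ are simply pulled back.

Choose $z_{j}\in\fz$ which maps to $1_{j}\in\K_{j}$, and $z_{0}\in\fz$ with $\eta(z_{0})=1$. Fix a norm on $\fz$ and a linear map $h\mapsto X(h)$ from $\fg$ to the vector fields on $M$ with $\theta(X(h))=h$.

Let $\fa$ be a maximal $\R$-diagonalizable subalgebra of $\fs$, with centralizer $\fm\oplus\fa$ as in the Iwasawa theory. Choose $Y\in\fa$ on which the restricted roots take non-zero integer values and the distinct restricted weights of $V$ take distinct integer values. Let $\fs_{+}$ be the sum of the positive eigenspaces of $\ad Y$. Put
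\[
\fc_{j}=\fm\oplus\fa\oplus\K_{j},\qquad\hat\fc=\fm\oplus\fa\oplus\K_{1}\oplus\cdots\oplus\K_{q}.
\]
A finite-dimensional complex $\fc_{j}$-module is \emph{conformal of weight} $\mu$ if, for some Hermitian product, every $h\in\fc_{j}$ acts as a real scalar $\mu(h)$ plus a skew-Hermitian map. We always use such a product, and we regard $\mu$ as a linear form on $\hat\fc$. It can also be evaluated on $\fa\oplus\fz$ through the map $\fg\to\hat\fg$. Simple modules are conformal, because $\fc_{j}$ is the sum of its center and a compact semisimple algebra.

By a \emph{pair} we mean $(j,U)$, where $U$ is an eigenspace of $Y$ in $V_{j}$. On $U$ the algebra $\fa$ acts by real scalars, while $\fm$ and the imaginary scalars generate a relatively compact group. So $\fc_{j}$ acts on $U$ as in Section \ref{Sec:Powers}, with a character $\varepsilon_{U}$ such that $\varepsilon_{U}(1_{j})=1$. On $\hat\fc$ we have
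\begin{equation}\label{Eq:Trace}
\tau_{j}=\sum_{U}(\dim_{\R}U)\,\varepsilon_{U}.
\end{equation}
For a given pair, put
\[
\fh=(\fs\oplus\K_{j})\ltimes V_{j},\qquad n=Y-\varepsilon_{U}(Y)1_{j}\in\fh,\qquad\tilde n=Y-\varepsilon_{U}(Y)z_{j}\in\fg.
\]
The eigenvalues of $\ad n$ are integers, and $\fh_{0}=\fc_{j}\ltimes U$. The module $S^{k}$ of Section \ref{Sec:Powers} is conformal of weight $k\varepsilon_{U}$.

For a conformal $\fc_{j}$-module $W$ and $t\in\Delta$, the construction \eqref{Eq:Induced} gives two systems.
\begin{itemize}
\item $I^{\flat}_{t}(W)$ comes from $(\fs\oplus\K_{j},Y)$ and the projection of $\theta_{t}$ to $\fs\oplus\K_{j}$. Its domain is the unit ball of $\fs_{+}\otimes\C$.
\item $I_{t}(W)$ comes from $(\fh,n)$ and the projection of $\theta_{t}$ to $\fh$. Its domain is the product of the previous ball with the unit ball of $(V_{j}\cap\fh_{+})\otimes\C$. This system depends on the pair.
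\end{itemize}
Whether a field is inward for these systems does not depend on $W$. At $t=0$ the projection of $\theta_{t}$ to $\fh$ is surjective and $X(\tilde n)$ is inward for all of them. So we can shrink $\Delta$ to ensure the following.
\begin{enumerate}
\item[(A)] For each pair and each $t\in\Delta$, the projection of $\theta_{t}$ to $\fh$ has a linear right inverse $X_{t}$ such that $X_{t}(n)$ is inward for all systems $I^{\flat}_{t'}(W)$, and for all systems $I_{t'}(W)$ of this pair, for every $t'\in\Delta$.
\item[(B)] The field $X(Y-z_{0})$ is inward for all $I^{\flat}_{t}(W)$, and its flow contracts distances in the ball by a factor $e^{-s/2}$ or less.
\end{enumerate}
For (B), note that the vector field on the ball is $C^{1}$-close to $-\ad Y$, whose eigenvalues are at most $-1$.

A \emph{word} is a finite list of symbols $I^{\flat}(W)$ or $I(W)$, called its factors, in which all factors of the second kind belong to one pair. Its weight is the sum of the weights of the modules $W$. If a parameter in $\Delta$ is assigned to each factor, the tensor product of the resulting systems is a system. The word is \emph{live} if this system has non-zero cohomology for every assignment. By (A) and Lemma \ref{Lem:Consequences}(3), a word which is not live has zero cohomology for an open dense set of assignments. The empty word is live, since its cohomology is $H^{\bullet}(M;\C)$.

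\begin{Lemma}\label{Lem:Words}
There is a constant $C$ with the following property. For every $m$ there is a live word, all of whose factors are of the kind $I^{\flat}$, such that
\begin{enumerate}
\item its weight $\mu$ satisfies $\mu(Y)\leq C$ and $\|\mu|_{\fz}\|\leq C$;
\item for each pair $(j,U)$ it has $m$ marked factors of weights $k_{1}\varepsilon_{U},\ldots,k_{m}\varepsilon_{U}$, where $k_{i}\in\Z$, $0<|k_{i}|\leq C$ and $|k_{1}+\cdots+k_{m}|\leq C$.
\end{enumerate}
No factor is marked for two different pairs.
\end{Lemma}

\begin{proof}
We start from the empty word and treat the pairs one after another. All constants below are independent of $m$. Let $w$ be the word obtained so far, and let $(j,U)$ be the next pair. An \emph{extension} is a word obtained by appending to $w$ any number of factors $I^{\flat}(W)$ or $I(W)$, where $W$ is a conformal $\fc_{j}$-module whose weight takes an integer value on $n$.

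There is $\delta>0$ such that, when all parameters are $0$, the field $X(\tilde n+z)$ is inward for every extension and every $z\in\fz$ with $|z|\leq\delta$. If the extension has weight $\mu$, then by \eqref{Eq:Transport} the transport has norm at most $e^{(\mu(\tilde n+z)+C_{0})s}$, where $C_{0}$ depends only on the fields on $M$. For a live extension, Lemma \ref{Lem:Consequences}(2) gives $\mu(\tilde n+z)\geq-C_{0}$, that is,
\begin{equation}\label{Eq:Bound}
\delta\,\|\mu|_{\fz}\|\leq\mu(\tilde n)+C_{0}.
\end{equation}
Thus the numbers $\mu(\tilde n)$ of the live extensions are bounded below. They lie in one coset of $\Z$, so they have a minimum. We call a live extension \emph{minimal} if it attains this minimum. The minimum is at most the value for $w$, which is bounded above by (1) for $w$. By \eqref{Eq:Bound}, all minimal extensions satisfy (1) with a new constant.

Let $w'$ be a minimal extension. We establish three facts.

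\emph{The word $w'I(\C)$ is live.} The holomorphic de Rham complex of the domain of $I_{t}$ is an $\fh$-equivariant resolution of the constants. For any system $\sigma$, the Poincar\'{e} lemma with parameters shows that the complexes
\[
\Omega\big(\sigma\otimes I_{t}(\textstyle\bigwedge^{i}(\fh/\fq)^{*}_{\C})\big),\qquad i\geq0,
\]
form a finite resolution of $\Omega(\sigma)$. The ideal $U\oplus\fh_{-}$ of $\fq$ acts nilpotently on $\fh/\fq$. So for $i\geq1$ the composition factors $W'$ of $\bigwedge^{i}(\fh/\fq)^{*}_{\C}$ are conformal $\fc_{j}$-modules, and their weights take negative integer values on $n$. By minimality the words $w'I(W')$ are not live. Hence $w'$ and $w'I(\C)$ have the same cohomology for an open dense set of assignments, and $w'I(\C)$ is live.

\emph{The word $w'I(S^{k})$ is minimal for some $k\neq0$.} By (A) and Proposition \ref{Prop:Powers}, for every assignment there is $k\neq0$ such that $w'I(S^{k})$ has non-zero cohomology. By the Baire category theorem one of these words is live. It is minimal because $\varepsilon_{U}(n)=0$.

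\emph{Replacing a factor $I(W)$ of $w'$ by $I^{\flat}(W)$ gives a minimal extension.} The projection from the domain of $I_{t}$ to the domain of $I^{\flat}_{t}$ is $\fh$-equivariant, and its fibers are balls. Its relative holomorphic de Rham complex resolves $I^{\flat}_{t}(W)$ by the systems
\[
I_{t}\big(W\otimes\textstyle\bigwedge^{i}(V_{j}/(V_{j}\cap\fq))^{*}_{\C}\big),\qquad i\geq0.
\]
For $i\geq1$, the value on $n$ of the weight of each composition factor is smaller than that of $W$ by a positive integer. As before, these terms have no cohomology for an open dense set of assignments. So the new word is live, and it has the same weight as $w'$.

Now apply the second fact $m$ times to a minimal extension, and mark the appended factors $I(S^{k_{1}}),\ldots,I(S^{k_{m}})$. All the intermediate words are minimal, so their weights are bounded on $z_{j}$. Since $\varepsilon_{U}(z_{j})=1$, the partial sums of the $k_{i}$ are bounded, and so are the $k_{i}$. Finally, use the third fact to replace all factors $I(W)$ by $I^{\flat}(W)$.
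\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Rigidity}]
Suppose that there are a finite set $F\subset\Delta\setminus\{0\}$, real numbers $c_{jt}$ and a function $f$ on $M$ such that
\begin{equation}\label{Eq:Relation}
\sum_{t\in F}\sum_{j}c_{jt}\,\tau_{j}\circ(\theta_{t}-\theta_{0})=\eta\circ\theta+df.
\end{equation}
Let $N$ be a large number, and take the word of Lemma \ref{Lem:Words} with $m$ much larger than $N$. For each pair, the sum of the positive $k_{i}$ and the sum of the negative $k_{i}$ both have absolute value at least $(m-C)/2$. So among the marked factors of $(j,U)$ we can choose disjoint sets, one for each $t\in F$, on which the sum of the $k_{i}$ differs from $Nc_{jt}\dim_{\R}U$ by at most $C$. Assign the parameter $t$ to the factors in these sets, and the parameter $0$ to all remaining factors. Let $\mu^{t}$ be the total weight of the factors with parameter $t$. By \eqref{Eq:Trace},
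\begin{equation}\label{Eq:Weights}
\mu^{t}=N\sum_{j}c_{jt}\tau_{j}+O(1)\qquad(t\in F),
\end{equation}
with an error bounded independently of $N$ and $m$.

We estimate the transport $T_{s}$ of $X=X(Y-z_{0})$ for the resulting system. Fix $x\in M$. All factors with parameter $t$ have the same flow on the ball. Let $y^{t}_{s}$ be its trajectory over $\phi_{s}(x)$ starting at $0$. It stays in the real subspace $\fs_{+}$. Let $h^{t}_{s}$ be the $\hat\fc$-component of $e^{-\ad y^{t}_{s}}\theta_{t}(X)$ at the point $\phi_{s}(x)$. Then $h^{t}_{s}$ is a uniformly bounded element of the real algebra $\hat\fc$, and $\tau_{j}(h^{t}_{s})=\tau_{j}(\theta_{t}(X))$. Moreover $h^{0}_{s}$ is the image of $Y-z_{0}$.

By (B), every other trajectory over $\phi_{s}(x)$ is within $e^{-s/2}$ of $y^{t}_{s}$. So, for a factor with parameter $t$ and weight $\mu'$, the matrix $a_{X}$ in \eqref{Eq:Transport} is the sum of the scalar $\mu'(h^{t}_{s})$, a skew-Hermitian map and a term $O(e^{-s/2})$. Multiplying over the factors, we obtain
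\[
\log\|T_{s}\|\leq C'+C_{0}s+\sup_{x\in M}\int_{0}^{s}\sum_{t\in F\cup\{0\}}\mu^{t}(h^{t}_{s'})\,ds',
\]
where $C_{0}$ depends only on $X$, and $C'$ depends on the word but not on $s$. Since $\eta(\theta(X))=-1$, Lemma \ref{Lem:Words}(1), \eqref{Eq:Weights} and \eqref{Eq:Relation} give
\[
\sum_{t\in F\cup\{0\}}\mu^{t}(h^{t}_{s})=\mu(Y-z_{0})+\sum_{t\in F}\mu^{t}(h^{t}_{s}-h^{0}_{s})\leq C_{1}-N+N\,(Xf)(\phi_{s}(x)),
\]
with $C_{1}$ independent of $N$ and $m$. The integral of the last term is bounded in $s$. If $N>C_{0}+C_{1}$, then $\|T_{s}\|\to0$, and the cohomology vanishes by Lemma \ref{Lem:Consequences}(2). This is impossible, because the word is live.
\end{proof}

\section{Proof of Theorems and Corollaries}\label{Sec:Proofs}

We first deduce Theorem \ref{Thm:Lie} from Proposition \ref{Prop:Rigidity}.

\begin{proof}[Proof of Theorem \ref{Thm:Lie}]
Consider a $G$-Lie foliation of $M$. Note that $\dim\fg\leq\dim M$.

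\smallskip
\noindent\emph{Step 1: a quotient of $\fg$.}
Let $\fr$ be the radical of $\fg$, and put $\fn=[\fg,\fr]$. This is a nilpotent ideal, and $\fg/\fn=\fs\oplus\fz$ with $\fs$ semisimple and $\fz\cong\fg/[\fg,\fg]$. Decompose the $(\fs\oplus\fz)$-module $\fn/[\fn,\fn]$ into a direct sum according to the real parts of the weights of $\fz$. Let $b_{1},\ldots,b_{q}\in\fz^{*}$ be the non-zero real parts which occur. By the lower central series of $\fn$, every weight of $\fr$ on $\fg\otimes\C$ is zero or a sum of at most $\dim\fg$ weights of $\fn/[\fn,\fn]$. Hence, for every ideal $\mathfrak{i}$ of $\fg$,
\begin{equation}\label{Eq:Ideal}
\tr(\ad|_{\mathfrak{i}})=\sum_{j}m_{j}b_{j},\qquad m_{j}\in\Z,\quad0\leq m_{j}\leq(\dim M)^{2}.
\end{equation}

Let $V_{j}$ be a simple quotient of the summand belonging to $b_{j}$. By Schur's lemma the image of $\fz$ in $\operatorname{End}V_{j}$ generates a field $\K_{j}\in\{\R,\C\}$, and $V_{j}$ is a simple $\fs$-module over $\K_{j}$. Write $V=\bigoplus_{j}V_{j}=\fn/\fn'$. Take an element of $\fg/\fn'$ lying over a point of $\fz$ at which no $b_{j}$ vanishes. Its adjoint action maps $\fg/\fn'$ into $V$ and is bijective on $V$, so its kernel is a subalgebra complementary to $V$. Thus $\fg/\fn'\cong(\fs\oplus\fz)\ltimes V$ is as in Section \ref{Sec:Rigidity}, and $\tau_{j}$ pulls back to $(\dim_{\R}V_{j})b_{j}$. Let $\theta$ be the projection to $\fg/\fn'$ of the form defining the foliation, and let $\theta_{0}$ be its image in $\hat\fg$.

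\smallskip
\noindent\emph{Step 2: the sets $\Sigma$ and $\Lambda$.}
Let $\hat G=(S\times\prod_{j}\K_{j}^{\times})\ltimes V$, where $S$ is the group of real points of the simply connected algebraic group with Lie algebra $\fs$. By the classification of semisimple Lie algebras and their representations, there are finitely many possibilities for the data $(\fs,V_{j},\K_{j})$ with $\dim\fs+\dim V\leq\dim M$, and each is defined over the field of real algebraic numbers. For each of them, fix a finite partition of the variety $\Hom(\pi_{1}M,\hat G)$ into smooth locally closed subvarieties defined over this field.

Let $\mathcal{X}$ be a connected component of the set of complex points of one of these subvarieties. It is a smooth irreducible variety defined over $\overline{\Q}$. For $\gamma\in H_{1}(M;\Z)$, the determinant of the action of $\gamma$ on $V_{j}\otimes_{\R}\C$ is an invertible regular function $d_{j}(\gamma)$ on $\mathcal{X}$. Let $A_{\mathcal{X}}\subset H_{1}(M;\Z)$ be the subgroup of those $\gamma$ for which all the $d_{j}(\gamma)$ are constant. These constants are algebraic numbers.

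For each of the finitely many $\mathcal{X}$, choose finitely many loops which generate $A_{\mathcal{X}}$. Let $\Sigma$ be the set of all these loops. Let $\Lambda$ consist of the numbers
\[
\prod_{j}|d_{j}(\gamma)|^{m_{j}/\dim_{\R}V_{j}},
\]
where $\gamma$ is one of the generators chosen for some $\mathcal{X}$, the $d_{j}(\gamma)$ are the constants on that $\mathcal{X}$, and the $m_{j}$ are integers between $0$ and $(\dim M)^{2}$. Both sets are finite and depend only on $M$.

Now let $\rho\colon\pi_{1}M\to\hat G$ be the holonomy of $\theta_{0}$, and let $\mathcal{X}$ be the component containing $\rho$. By \eqref{Eq:Ideal}, it remains to show that the image of $A_{\mathcal{X}}$ spans $G/[G,G]$.

\smallskip
\noindent\emph{Step 3: deformation.}
Near $\rho$, the real points of $\mathcal{X}$ form an analytic family $\rho_{t}$, $t\in\Delta$, with $\rho_{0}=\rho$, which is totally real of maximal dimension in $\mathcal{X}$. Let $\dev\colon\tilde M\to\hat G$ be the $\rho$-equivariant map with $\theta_{0}=\dev^{-1}d\dev$. Embed $\hat G$ as a closed group of matrices, and let $\pi$ be an analytic retraction onto $\hat G$ of a neighborhood of $\hat G$, commuting with left translations. Choose a compactly supported smooth function $\chi$ on $\tilde M$ whose translates sum to $1$. For small $t$ put
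\[
\dev_{t}(x)=\pi\Big(\sum_{\gamma\in\pi_{1}M}\chi(\gamma^{-1}x)\,\rho_{t}(\gamma)\dev(\gamma^{-1}x)\Big).
\]
This map is $\rho_{t}$-equivariant, and $\dev_{0}=\dev$. So $\theta_{t}=\dev_{t}^{-1}d\dev_{t}$ is an analytic family of Maurer--Cartan forms on $M$, and
\[
\int_{\gamma}\tau_{j}\circ\theta_{t}=\log d_{j}(\gamma)(\rho_{t}).
\]

Let $c=\sum_{i}c_{i}\gamma_{i}\in H_{1}(M;\R)$, written in an integral basis, be annihilated by all the forms $\tau_{j}\circ(\theta_{t}-\theta_{0})$. Then each holomorphic form $\sum_{i}c_{i}\,d\log d_{j}(\gamma_{i})$ vanishes on $\Delta$, and hence on $\mathcal{X}$. Taking residues on a smooth projective compactification of $\mathcal{X}$, we get
\[
\sum_{i}c_{i}\ord_{E}d_{j}(\gamma_{i})=0
\]
for every $j$ and every prime divisor $E$. These linear equations have integer coefficients, so $c$ is a real combination of integral solutions. For an integral solution $\gamma$ the functions $d_{j}(\gamma)$ have neither zeros nor poles, so $\gamma\in A_{\mathcal{X}}$. By duality, every class in $H^{1}(M;\R)$ which vanishes on $A_{\mathcal{X}}$ is a linear combination of the classes of the $\tau_{j}\circ(\theta_{t}-\theta_{0})$.

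By Proposition \ref{Prop:Rigidity}, the class of $\eta\circ\theta$ does not vanish on $A_{\mathcal{X}}$ for any non-zero $\eta\in\fz^{*}$. This means that the image of $A_{\mathcal{X}}$ spans $G/[G,G]$.
\end{proof}

We pass to Riemannian foliations by Molino's structure theorem and a mapping torus.

\begin{proof}[Proof of Theorem \ref{Thm:Alvarez}]
Let $M^{1}$ be a component of the transverse orthonormal frame bundle. The \'{A}lvarez class of the lifted foliation is the pullback of $\xi(\F)$ \cite[Section 3]{N2}, and the image of $\pi_{1}M^{1}$ has index at most $2$ in $\pi_{1}M$. So it suffices to prove the theorem for the lifted foliation, and we assume that $\F$ is transversely parallelizable.

The leaf closures are then the fibers of a bundle. On a fiber $F$ the foliation is a $G$-Lie foliation with dense leaves, defined by a form $\theta$ with values in the structural Lie algebra $\fg$ \cite{Molino}. The monodromy along a loop $\gamma$ based in $F$ is a diffeomorphism $f$ of $F$ which preserves the foliation, and $f^{*}\theta=a\circ\theta$ for some $a\in\Aut(\fg)$. By \cite{AL2} and \cite[Section 2]{N2},
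\begin{equation}\label{Eq:Period}
\int_{\gamma}\xi(\F)=\pm\log|\det a|.
\end{equation}
If $\gamma$ lies in $F$, this period is $\pm\log\det\Ad\hol(\gamma)$. The signs depend on conventions and play no role.

We prove (2). The Zariski closure of the group generated by $a$ is an abelian Lie group with finitely many components. So $a^{p}=e^{\partial}$ for some integer $p\geq1$ and some derivation $\partial$ of $\fg$. Let $\fg'=\R e_{0}\ltimes\fg$, where $e_{0}$ acts by $\partial$. On $F\times\R$ put
\[
\Theta=e_{0}\,ds+e^{-s\partial}\theta.
\]
This is a $\fg'$-valued Maurer--Cartan form, surjective at every point and invariant under $(x,s)\mapsto(f^{p}(x),s+1)$. It defines a Lie foliation of the mapping torus of $f^{p}$. If $\fg$ is unimodular, then $\tr(\ad\Theta|_{\fg})=(\tr\partial)\,ds$. By Theorem \ref{Thm:Lie} there is a loop in the mapping torus along which the integral $l$ of $ds$ is non-zero and $e^{l\tr\partial}=(\det a)^{pl}$ is algebraic. Since $l$ is an integer, (2) follows from \eqref{Eq:Period}.

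We prove (1). By \cite{AL1}, $(M,\F)$ is minimizable if and only if $\xi(\F)=0$. So we must find the loop when $\xi(\F)\neq0$. If $\fg$ is unimodular, any loop with non-zero period will do, by (2). Otherwise $\log\det\Ad$ is a non-zero linear form on $G/[G,G]$. It is then non-zero on one of the elements $\hol(\gamma_{i})$ which Theorem \ref{Thm:Lie} provides for $F$, and $\gamma_{i}$ is the required loop.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Rational}]
By the Hermite--Lindemann theorem \cite{Baker}, the logarithm of a positive algebraic number other than $1$ is transcendental. With Theorem \ref{Thm:Alvarez}(1) this gives the first statement. In a smooth family of Riemannian foliations, with smoothly varying transverse metrics, the \'{A}lvarez class is continuous \cite{N4}. By Theorem \ref{Thm:Alvarez}(2) each period takes values in a countable set, so it is constant.
\end{proof}

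\begin{proof}[Proof of Corollaries \ref{Cor:Gap} and \ref{Cor:Algebra}]
For a Lie foliation with dense leaves we have $\int_{\gamma}\xi(\F)=\pm\log\det\Ad\hol(\gamma)$. If $\xi(\F)\neq0$, Theorem \ref{Thm:Lie} gives $\int_{\gamma}\xi(\F)=\pm\log\lambda$ for some $\gamma\in\Sigma$ and $\lambda\in\Lambda\setminus\{1\}$. This proves Corollary \ref{Cor:Gap}. A structural Lie algebra is the Lie algebra of a Lie foliation of a closed manifold, namely a leaf closure in the frame bundle. So Corollary \ref{Cor:Algebra} follows by taking for $x_{i}$ the image of $\hol(\gamma_{i})$.
\end{proof}

\section{Examples}

Let $A\in\SL(2;\Z)$ have an eigenvalue $\lambda>1$.

\subsection{Meigniez's examples}\label{Ex:Meigniez}
Meigniez \cite{Meigniez} proved that a finitely generated subgroup of a simply connected solvable Lie group is the holonomy group of a Lie foliation of a closed manifold if it contains a uniform polycyclic subgroup. For every $\mu>0$, this applies to the group of affine maps of the line generated by $x\mapsto x+1$, $x\mapsto\lambda x$ and $x\mapsto\mu x$. If $\mu$ is transcendental, the leaves are dense, and the periods of the \'{A}lvarez class form the group $\Z\log\lambda+\Z\log\mu$. So Theorem \ref{Thm:Alvarez}(2) fails without unimodularity. Here $\dim G/[G,G]=1$, and the periods which are logarithms of algebraic numbers form a group of rank $1$. Thus the number $r$ in Theorem \ref{Thm:Lie} is optimal.

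\subsection{A non-minimizable foliation with perfect structural Lie algebra}\label{Ex:Perfect}
Let $\mathcal{O}$ be an order in a quaternion division algebra over $\Q(\sqrt2)$ which splits at both real places. Its group $\mathcal{O}^{1}$ of elements of norm one is an irreducible uniform lattice in $\SL(2;\R)^{2}$. Put
\[
H=(\SL(2;\R)^{2}\times\R)\ltimes(\mathcal{O}\otimes_{\Z}\R^{2}),
\]
where $\SL(2;\R)^{2}$ acts by left multiplication on $\mathcal{O}\otimes\R$ and $s\in\R$ acts by $A^{s}$ on $\R^{2}$. Then $\Gamma=(\mathcal{O}^{1}\times\Z)\ltimes(\mathcal{O}\otimes\Z^{2})$ is a uniform lattice in $H$. Projecting to one matrix column and one eigenline of $A$ gives a surjection from $H$ onto $(\SL(2;\R)\times\R)\ltimes\R^{2}$. Its fibers define a Lie foliation of $\Gamma\backslash H$. The structural Lie algebra is $\mathfrak{sl}_{2}(\R)\ltimes\R^{2}$, and the periods of the \'{A}lvarez class are the integer multiples of $2\log\lambda$. The holonomy group of a leaf closure contains non-abelian free groups. So this foliation falls under Theorem \ref{Thm:Alvarez}(2), but not under the hypotheses of \cite{N1} or \cite{N2}.

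\subsection{Non-solvable Lie algebras which do not occur}\label{Ex:Algebras}
For $k\in\R$ put
\[
\fg_{k}=(\mathfrak{sl}_{2}(\R)\oplus\R Z)\ltimes(\R^{2}\oplus\R^{2}),
\]
where $\mathfrak{sl}_{2}(\R)$ acts on both planes in the standard way and $Z$ acts on them by the scalars $1$ and $k$. The largest solvable quotient of $\fg_{k}$ is $\R$. If $\fg_{k}$ is the Lie algebra of a Lie foliation of a closed manifold, then by Corollary \ref{Cor:Algebra} there is $s\neq0$ such that $e^{s}$ and $e^{ks}$ are algebraic. This leaves only countably many $k$, and by the Gelfond--Schneider theorem \cite{Baker} it excludes every irrational algebraic $k$.

Conversely, let $k=p/q$ be rational. The construction of Section \ref{Ex:Perfect}, with two copies of $\mathcal{O}\otimes\R^{2}$ on which $s$ acts by $A^{qs}$ and $A^{ps}$, gives a Lie foliation of a closed manifold with Lie algebra $\fg_{k}$. Thus, for algebraic $k$, the algebra $\fg_{k}$ is the Lie algebra of a Lie foliation of a closed manifold if and only if $k$ is rational.

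\end{document}
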